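# Finite quotients of mapping class groups carry all stable characteristic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Campagnolo, Ranicki and Rovi computed the signature modulo 8 of a surface bundle over a surface from a finite quotient of the monodromy. Funar and Pitsch showed that every degree-two class of the mapping class group with finite trivial coefficients comes from a finite quotient. We prove this in every degree of the stable range, using only the action on finite nilpotent quotients of the surface group. These quotients compute the signature modulo any integer, over bases of any dimension. In degree two we find the exact modulus attained by every finite symplectic quotient and by every Johnson quotient of odd level.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, with fundamental group $\pi$ and mapping class group $\Gamma$. Write $\mathrm{Sp}=\mathrm{Sp}(2g,\mathbb Z)$. All bundles are oriented.

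### Previous results

Let $g\ge4$. Then $H_2(\Gamma)\cong H_2(\mathrm{Sp})\cong\mathbb Z$, and by Meyer's work a generator is represented by a bundle of signature $4$; see [Me] and [BCRR2, Appendix A].

* Benson, Campagnolo, Ranicki and Rovi ([BCRR1], [BCRR2, Theorems 6.6 and 6.7]) found a finite quotient $\mathfrak H$ of $\mathrm{Sp}$ carrying a cohomology class that computes the signature modulo $8$. Using Deligne's theorem, they showed that a class on a finite quotient of $\mathrm{Sp}$ can compute it modulo $N$ only if $N\mid 8$.
* Funar and Pitsch [FP, Theorem 1.9] used quantum representations to show that every class in $H^2(\Gamma;\mathbb Z/N)$ is inflated from a finite quotient of $\Gamma$. So over a surface, every modulus is attained by some finite quotient. This is the strongest previous result I know.

The question in higher degrees is part of the problem of whether $\Gamma$ is good in Serre's sense. Goodness was announced in the 2003 preprint [Bo], but to my knowledge no proof has been published for $g\ge3$, and the problem is regarded as open.

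It is not hard to inflate polynomials in the Miller–Morita–Mumford classes from finite quotients, and I do not claim that as new. They form only a small part of the stable mod $p$ cohomology computed by Galatius [Ga]. For example, they contain no class of odd degree.

### New results

An *$N$-congruence quotient* of $\Gamma$ is its image in $\operatorname{Out}(\bar\pi)$, where $\bar\pi$ is a finite nilpotent characteristic quotient of $\pi$ whose order divides a power of $N$.

Let $L$ be the universal oriented plane bundle over $P=\mathbb{CP}^\infty$, and let $MT$ be the Thom spectrum of $-L$. The fibrewise Pontryagin–Thom construction gives the Madsen–Tillmann map $\alpha\colon B\Gamma\to\Omega^\infty MT$ [MT].

**Theorem A.** *Let $g\ge2$, $N\ge2$ and $d\ge1$. There is an $N$-congruence quotient $Q$ of $\Gamma$ with the following properties.*

1. *Every class in $\alpha^*H^k(\Omega^\infty MT;\mathbb Z/N)$ with $k\le d$ is inflated from $Q$.*
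2. *If $d\le(2g-2)/3$, then inflation*
$$H^{\le d}(Q;\mathbb Z/N)\longrightarrow H^{\le d}(\Gamma;\mathbb Z/N)$$
*is a split surjection of truncated graded rings.*
3. *For each $k\le d$ there is a homomorphism $\Omega^{SO}_k(BQ)\to\Omega^{SO}_{k+2}\otimes\mathbb Z/N$ with this property: for every $\Sigma$-bundle over a closed oriented smooth $k$-manifold $X$, it sends $[X\to BQ]$ to the class of the total space. In particular it computes the signature modulo $N$.*

Degree two of (2) recovers the theorem of Funar and Pitsch. By (2), every stable mod $N$ class of positive degree vanishes on a congruence subgroup. Applying Bocksteins, every torsion class in $H^k(\Gamma;\mathbb Z)$ with $k\le(2g+1)/3$ is inflated from a finite quotient.

Theorem A does not prove goodness, since it addresses neither injectivity nor twisted coefficients. It also gives no bound on $|Q|$. In degree two we prove explicit and sharp statements.

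For bundles over closed surfaces, say that a finite quotient $Q$ of $\Gamma$

* *computes* the signature modulo $N$ if a class in $H^2(Q;\mathbb Z/N)$ evaluates to it on every bundle;
* *determines* the signature modulo $N$ if any two bundles over the same surface, with the same monodromy in $Q$, have congruent signatures.

Computing implies determining. Let $\mathrm{Sp}[n]$ be the principal congruence subgroup of level $n$. Igusa's subgroup $\mathrm{Sp}[2,4]\subset\mathrm{Sp}[2]$ consists of the matrices whose two off-diagonal $g\times g$ blocks have diagonal entries divisible by $4$.

**Theorem B.** *Let $g\ge4$ and let $Q=\mathrm{Sp}/K$ be finite. If $K\subset\mathrm{Sp}[2,4]$, then $Q$ computes the signature modulo $8$, and determines it modulo $N$ exactly when $N\mid8$. Otherwise $Q$ determines it modulo $N$ exactly when $N\mid4$.*

Thus $\bar{\mathfrak H}=\mathrm{Sp}/\mathrm{Sp}[2,4]$ is the unique minimal quotient of $\mathrm{Sp}$ that computes the signature modulo $8$. It has half the order of $\mathfrak H$, which [BCRR2] describes as the smallest such quotient.

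Let $H=H_1(\Sigma)$, with symplectic class $\omega\in\Lambda^2H$, and put $W=\Lambda^3H/(H\wedge\omega)$. Morita constructed a homomorphism $\rho\colon\Gamma\to W\rtimes\mathrm{Sp}$ that restricts to twice the Johnson homomorphism on the Torelli group; see [HR]. For odd $m$ it induces a surjection onto
$$J(m)=(W/mW)\rtimes\mathrm{Sp}(2g,\mathbb Z/m).$$

**Theorem C.** *Let $g\ge4$ and let $m$ be odd. Then $H_2(J(m))\cong\mathbb Z/m$, and $J(m)$ determines the signature modulo $N$ if and only if*
$$N\ \text{ divides }\ \frac{4m}{\gcd(m,2g+1)}.$$
*For odd $N$, it computes the signature modulo $N$ if and only if $N\mid m$ and $\gcd(N,2g+1)=1$.*

The sufficiency statements in Theorem C follow from a formula of Morita. The new content is the Schur multiplier and the necessity.

To prove Theorem A, we express the Pontryagin–Thom transfer through pushforwards whose fibres are a circle, a punctured surface and a closed surface. Their fundamental groups are good, and we show that this makes the whole transfer descend to a finite quotient.

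## 2. Local systems on pro-spaces

Fix a prime $p$. We work with $\infty$-categories. Call a spectrum $A$ *$p$-finite* if $\bigoplus_i\pi_iA$ is a finite $p$-group. These spectra form a stable $\infty$-category $\mathcal F$.

For a space $X$ put $D(X)=\operatorname{Fun}(X,\mathcal F)$. If the homotopy fibres of $f\colon X\to Y$ are finite complexes, then $f^*$ has a left adjoint $f_!$ and a right adjoint $f_*$. They are given by fibrewise colimits and limits.

Extend $D$ to pro-spaces by $D(\{X_n\})=\operatorname{colim}_nD(X_n)$. Every object and every morphism of this category is defined at some stage $n$.

A *completed space* is a connected space $X$ with a map of pro-spaces $X\to\hat X$, where $\hat X$ is a tower of connected spaces. Maps of completed spaces are commutative squares. The restriction functor
$$r\colon D(\hat X)\to D(X)$$
is exact and commutes with pullbacks. It also detects equivalences, because they can be checked on one stalk.

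Call a map $f$ of completed spaces *good* if the following hold.

* The homotopy fibre $F$ of $X\to Y$ is a connected finite complex.
* The map $\hat f$ is represented by a map of towers $f_n\colon X_n\to Y_n$ whose homotopy fibres $F_n$ are classifying spaces of finite groups.
* For each local system $M$ of finite abelian $p$-groups on some $F_n$, the map $\operatorname{colim}_mH^*(F_m;M)\to H^*(F;M)$ is an isomorphism.

**Proposition 2.1.** *If $f$ is good, then $\hat f^*$ has a left adjoint $\hat f_!$ and a right adjoint $\hat f_*$. The canonical maps $f_!r\to r\hat f_!$ and $r\hat f_*\to f_*r$ are equivalences.*

*Proof.* By a *system* $R$ we mean local systems of spectra $R_n$ on $Y_n$, for large $n$, with maps $R_n|_{Y_{n+1}}\to R_{n+1}$. We require the homotopy groups of the stalks to be finite $p$-groups, and to vanish above a degree $b$ independent of $n$. Fix a point of $Y$, and let $\pi_tR$ be the colimit of the $t$-th homotopy groups of the stalks at its images.

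**Step 1.** *If $\pi_*R=0$, then every map $Z\to R_n$ with $Z\in D(Y_n)$ becomes null at a later stage.*

Suppose $Z$ is $k$-connective, so that the map lifts to $\tau_{\ge k}R_n$. Since $\pi_kR_n$ has finite stalks, it maps to zero in $\pi_kR_m$ for some $m$. At stage $m$ the map therefore lifts to $\tau_{\ge k+1}R_m$. After finitely many repetitions it factors through $\tau_{\ge b+1}R_{m'}=0$.

**Step 2.** *If $\bigoplus_t\pi_tR$ is finite, then for some $n$ there are $Z\in D(Y_n)$ and a map $Z\to R_n$ inducing $\pi_*Z\cong\pi_*R$.*

Induct on the number of nonzero groups $\pi_tR$. If there are none, take $Z=0$. Otherwise let $k$ be the top nonzero degree.

Choose $n$ so that $\pi_kR_n\to\pi_kR$ is onto. Then choose $m$ so that the kernel of this map dies in $\pi_kR_m$. The image $M$ of $\pi_kR_n|_{Y_m}$ in $\pi_kR_m$ is a local system whose stalk maps isomorphically to $\pi_kR$.

We obtain a map $M[k]\to\tau_{\le k}R_m$, where $M[k]$ is the Eilenberg–Mac Lane object in degree $k$. The obstruction to lifting it to $R_m$ is a map $M[k]\to(\tau_{>k}R_m)[1]$. By Step 1 this vanishes at a later stage. So we have a map $M[k]\to R$ that is an isomorphism on $\pi_k$.

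Its cofibre $R'$ is a system with fewer nonzero homotopy groups. Choose $Z'\to R'_l$ by induction, and put $Z=Z'\times_{R'_l}R_l$. This is an extension of $Z'$ by $M[k]$, so it lies in $D(Y_l)$. The five lemma completes the step.

**Step 3: the right adjoint.** Let $V\in D(\hat X)$. Put $R_n=f_{n*}V$, formed in all spectra. Its stalk is the spectrum of sections of $V$ over $F_n$. A finite group has finite cohomology in each degree with finite coefficients, so the $R_n$ form a system.

By goodness and induction over the finite Postnikov tower of $V$, we have $\pi_*R\cong\pi_*(f_*rV)$. This is finite, so Step 2 gives a map $Z\to R$ that is an isomorphism on $\pi_*$. Apply Step 1 to its cofibre. For every $Z''\in D(\hat Y)$ we obtain equivalences of mapping spectra
$$\operatorname{map}_{\hat Y}(Z'',Z)\simeq\operatorname{colim}_n\operatorname{map}_{Y_n}(Z'',R_n)\simeq\operatorname{map}_{\hat X}(\hat f^*Z'',V).$$
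Thus $\hat f_*V$ exists and equals $Z$. The canonical map $rZ\to f_*rV$ is an isomorphism on stalk homotopy groups by construction.

**Step 4: the left adjoint.** Brown–Comenetz duality is an equivalence $\mathcal F^{op}\simeq\mathcal F$. Applied stalkwise, it gives self-dualities of all the categories $D(-)$, commuting with pullback. It converts the statement about right adjoints into the statement about left adjoints. ∎

The comparison maps in Proposition 2.1 are the canonical ones. Hence $r$ carries units, counits and base change maps to the corresponding maps over the uncompleted spaces.

We also need a standard fact about $p$-completion.

**Lemma 2.2.** *Let $X$ be a spectrum with $\pi_0X$ torsion-free. Let $Z$ be a component of $\Omega^\infty X$, and let $Z_s$ be the component of $\Omega^\infty(X/p^s)$ containing its image. For every finite abelian $p$-group $M$,*
$$\operatorname{colim}_sH^*(Z_s;M)\cong H^*(Z;M).$$

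*Proof.* We may assume that $M=\mathbb F_p$ and, by translation, that $Z$ is the zero component. The homotopy fibre of $Z\to Z_s$ is $Z$. The transition maps between these fibres are the $p$-th power map.

Let $\varepsilon$ be the unit for convolution of endomorphisms of the connected Hopf algebra $H_*(Z;\mathbb F_p)$. The $p^s$-th power map induces
$$\mathrm{id}^{*p^s}=\varepsilon+(\mathrm{id}-\varepsilon)^{*p^s},$$
which vanishes in degrees $0<i<p^s$. So the colimit of the Serre spectral sequences is concentrated in its bottom row. ∎

Complete $P=K(\mathbb Z,2)$ by $\hat P=\{K(\mathbb Z/p^n,2)\}$.

**Lemma 2.3.** *The functor $r\colon D(\hat P)\to D(P)$ is fully faithful.*

*Proof.* The mapping spectrum between two objects is the spectrum of sections of their stalkwise function spectrum. That function spectrum is bounded above, and each of its homotopy groups is a finite $p$-group. So each homotopy group of sections depends on only finitely many Postnikov layers. All the spaces are simply connected, and the claim for one layer is Lemma 2.2 with $X=H\mathbb Z[2]$. ∎

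## 3. Completing the universal surface bundle

Let $q\colon E\to B=B\mathrm{Diff}^+(\Sigma)\simeq B\Gamma$ be the universal bundle. Let $T$ be its vertical tangent bundle, with circle bundle $u\colon U\to E$. Let $q_1,q_2\colon E_2=E\times_BE\to E$ be the projections.

Let $C$ be the fibrewise oriented real blow-up of the diagonal of $E_2$. Its fibrewise boundary is $U$. We have commutative squares
$$
\begin{array}{ccc}U&\xrightarrow{\ i\ }&C\\ {\scriptstyle u}\downarrow&&\downarrow{\scriptstyle j}\\ E&\xrightarrow{\ \Delta\ }&E_2\end{array}
\qquad\qquad
\begin{array}{ccc}U&\longrightarrow&*\\ {\scriptstyle u}\downarrow&&\downarrow{\scriptstyle v}\\ E&\xrightarrow{\ e\ }&P.\end{array}
\tag{1}
$$
The right square classifies $T$ and is a homotopy pullback. The left square is a fibrewise homotopy pushout over $E$, via $q_1$. Over a point $x$, it rebuilds $\Sigma$ by capping off the boundary circle of its blow-up at $x$.

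**Proposition 3.1.** *The squares (1), together with the maps $q,q_1,q_2$ and the relations $qq_1=qq_2$ and $q_1\Delta=q_2\Delta=\mathrm{id}$, lift to completed spaces so that:*

* *the maps $q$, $q_1$, $q_1j$, $u$ and $v$ are good;*
* *$\hat P$ is as above;*
* *$\hat B=\{BQ_n\}$ for a tower of $p$-congruence quotients $Q_n$ of $\Gamma$.*

*Proof.* The spaces $B,E,E_2,C,U$ are aspherical. Choose a base point in $U$ and use its images in the other spaces. It suffices to complete the resulting diagram of fundamental groups $G_X$, and then to treat the right square.

*The fibre groups.* Let $\Phi=\pi_1(\Sigma\setminus x)$ be the kernel of $q_1j$. Let $\Pi=\ker(G_C\to\Gamma)$, the pure two-strand braid group of $\Sigma$. Write $\hat\Phi,\hat\Pi,\hat\pi$ for the pro-$p$ completions. The groups $\hat\Phi$ and $\hat\pi$ have trivial centre [An].

The sequence
$$1\to\hat\Phi\to\hat\Pi\to\hat\pi\to1$$
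is exact, by Anderson's argument [An], which we recall. Right exactness is automatic. The group $\Pi$ acts trivially on $H_1(\Phi)\cong H_1(\Sigma)$, so its image in $\operatorname{Aut}(\hat\Phi)$ lies in a pro-$p$ group. The action therefore extends to $\hat\Pi$. The composite $\hat\Phi\to\hat\Pi\to\operatorname{Aut}(\hat\Phi)$ is injective, which gives left exactness. It follows that $\hat\Pi$ also has trivial centre.

Let $K$ be $\mathbb Z$, $\Phi$ or $\pi$, with pro-$p$ completion $\hat K$. Every finite continuous $p$-primary $\hat K$-module $M$ satisfies
$$H^*_{\rm cts}(\hat K;M)\cong H^*(K;M).\tag{2}$$
Indeed, let $K'$ be a normal subgroup of $p$-power index. Every positive-degree class in $H^*(K';\mathbb F_p)$ dies on the mod $p$ homology cover. Now take the colimit over $K'$ of the Hochschild–Serre spectral sequences.

*The completed groups.* Let $\hat G_C$ be the closure of the image of $G_C$ in $\operatorname{Aut}(\hat\Pi)$. It is a second countable profinite group, containing $\hat\Pi$ and $\hat\Phi$ as closed normal subgroups. Define
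$$\hat\Gamma=\hat G_C/\hat\Pi,\qquad \hat G_E=\hat G_C/\hat\Phi,\qquad \hat G_{E_2}=\hat G_E\times_{\hat\Gamma}\hat G_E.$$
Let $\hat G_U$ be the closure of the image of $G_U$ in $\hat G_C$.

The homomorphisms $i,\Delta,q,q_1,q_2$ and $q_1j$ extend by construction. To extend $j$ we must also extend $q_2j$.

Since $\hat\pi$ has trivial centre, $\hat G_E$ is a closed subgroup of $\hat\Gamma\times\operatorname{Aut}(\hat\pi)$. Map $\hat G_C$ to this product by the projection to $\hat\Gamma$ and by the induced action on the quotient $q_2j\colon\hat\Pi\to\hat\pi$. This map is continuous and agrees with $q_2j$ on $G_C$. By density it takes values in $\hat G_E$. Finally put $u=q_1ji$. All the required relations hold by construction or by density.

*The kernels.* The completed maps $q$, $q_1$ and $q_1j$ are surjective, with kernels $\hat\pi$, $\hat\pi$ and $\hat\Phi$. The completed map $u$ is surjective, with kernel $\hat G_U\cap\hat\Phi$.

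The fibre of $U\to E$ represents a central element $t$ of $G_U$. Its image in $\Phi$ is the boundary word $\prod[a_i,b_i]$. Thus the kernel of $u$ contains $t$ and centralises it.

The centraliser of $t$ in $\hat\Phi$ is a closed subgroup of a free pro-$p$ group, so it is free pro-$p$. It has nontrivial centre, so it is isomorphic to $\mathbb Z_p$.

The element $t$ is not a $p$-th power in $\hat\Phi$. A $p$-th root would lie in the closed commutator subgroup $\gamma_2$, since the abelianisation is torsion-free. But the class of $t$ in $\gamma_2/\gamma_3=\Lambda^2\mathbb Z_p^{2g}$ is not divisible by $p$. Hence $t$ topologically generates its centraliser, and $\ker u=\overline{\langle t\rangle}\cong\mathbb Z_p$.

Pass to classifying pro-spaces. A surjection $f\colon G\to G'$ of second countable profinite groups is represented by the maps $B(G/N_n)\to B(G'/f(N_n))$, where the $N_n$ form a descending basis of open normal subgroups. The fibres form the classifying tower of $\ker f$. By (2), the maps $q$, $q_1$, $q_1j$ and $u$ are good.

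*The right square.* The representation of $u$ just described consists of central extensions by cyclic groups $Z_n$, with $\lim Z_n=\mathbb Z_p$. A central extension $Z\to G\to G'$ gives a fibre sequence $BG\to BG'\to K(Z,2)$, functorially. Apply this to the tower, and to $\mathbb Z\to G_U\to G_E$. This completes the right square of (1). The map $v$ is good by (2) for $K=\mathbb Z$.

*The base.* By construction, $\hat\Gamma$ is the closure of $\Gamma$ in $\operatorname{Out}(\hat\Pi)$. It lies in the closed subgroup $\operatorname{Out}^{FC}(\hat\Pi)$ of outer automorphisms that preserve the kernels of both projections and the sets of cuspidal inertia subgroups. Hoshi and Mochizuki proved that
$$\operatorname{Out}^{FC}(\hat\Pi)\to\operatorname{Out}(\hat\pi)$$
is injective [HM, Theorem B]. So $\hat\Gamma$ is the closure of $\Gamma$ in $\operatorname{Out}(\hat\pi)$, which is the limit of the $p$-congruence quotients. ∎

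The theorem of Hoshi and Mochizuki is used only to identify the finite quotients as congruence quotients.

## 4. Descent of the transfer

**Theorem 4.1.** *Let $A$ be a $p$-finite spectrum and let $c\colon MT\to A$ be a map. Then*
$$\Omega^\infty c\circ\alpha\colon B\Gamma\to\Omega^\infty A$$
*factors up to homotopy through $BQ$, for some $p$-congruence quotient $Q$.*

*Proof.* We use the same letter for a spectrum and for the constant local system it defines. We write $S^T$ and $S^L$ for fibrewise one-point compactifications.

**Step 1: a formula for the transfer.** This step takes place over the uncompleted spaces. It is the fibrewise form of Atiyah duality [At]; compare [MS].

For $Y\in D(E)$ put
$$\Lambda Y=\operatorname{fib}(Y\to u_*u^*Y).$$
Its stalk at $x$ is the function spectrum $F(S^{T_x},Y_x)$. Restricting sections of $q_2^*Y$ along the left square of (1) gives a commutative square in $D(E)$:
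$$
\begin{array}{ccc}q_{1*}q_2^*Y&\longrightarrow&(q_1j)_*(q_2j)^*Y\\ \downarrow&&\downarrow\\ Y&\longrightarrow&u_*u^*Y.\end{array}\tag{3}
$$
It is cartesian, because the left square of (1) is a fibrewise pushout. Taking horizontal fibres and using base change, we get
$$\Lambda Y\longrightarrow q_{1*}q_2^*Y\xleftarrow{\ \simeq\ }q^*q_*Y.\tag{4}$$
At $x$, this map extends by zero a section supported in a small disc about $x$. Let $\delta\colon q_!\Lambda Y\to q_*Y$ be its adjoint.

Now take $Y=S^T\wedge A$, so that $\Lambda Y\simeq A$ canonically. On stalks, $\delta$ is the Atiyah duality map $\Sigma_+\wedge A\to F(\Sigma^{-T},A)$. So $\delta$ is an equivalence.

The Pontryagin–Thom collapse $\mathbb S\to\Sigma^{-T}$ in each fibre defines the transfer $\gamma\colon q_*(S^T\wedge A)\to A$. We claim that
$$\gamma\simeq\epsilon\circ\delta^{-1},\tag{5}$$
where $\epsilon\colon q_!q^*A\to A$ is the counit. Equivalently, the composite of (4) with $q^*\gamma$ is the identity of $A$ over $E$.

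The space $\operatorname{Map}(A,A)$ is truncated, so it suffices to check this over a finite skeleton of $B$ of large dimension. There, embed the fibres in some $\mathbb R^k$, with normal bundle $\nu$. At $x\in E$, the composite is obtained by smashing $A[-k]$ with
$$S^k\longrightarrow\Sigma^\nu\longrightarrow S^{T_x}\wedge S^{\nu_x}=S^k.$$
This is the collapse onto a small ball about $x$. Translation and dilation deform it to the identity, continuously in $x$. This proves (5).

The map $c$ is the same as a map $\mathbb S\to S^L\wedge A$ of local systems on $P$. It is killed by some power $p^s$, and its target is $b$-truncated for some $b$. So it factors through a map
$$c'\colon S'\to S^L\wedge A,\qquad S'=\tau_{\le b}(\mathbb S/p^s)\in\mathcal F.$$
By the definition of $\alpha$ and by (5), the map $\Omega^\infty c\circ\alpha$ is obtained by precomposing $\mathbb S\to S'$ with the following morphism of $D(B)$:
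$$S'\longrightarrow q_*q^*S'\xrightarrow{\ q_*e^*c'\ }q_*(S^T\wedge A)\xrightarrow{\ \delta^{-1}\ }q_!q^*A\xrightarrow{\ \epsilon\ }A.\tag{6}$$

**Step 2: lifting the formula.** We now work over the completed spaces of Proposition 3.1, and omit hats from the functors. Every pushforward below is along a good map. By Proposition 2.1 it exists and commutes with $r$.

In $D(\hat P)$ define
$$Y_P=\operatorname{cofib}(v_!v^*A\to A).$$
Then $rY_P=S^L\wedge A$. By Lemma 2.3, $c'$ lifts to a map $S'\to Y_P$. For the same reason, the canonical equivalence $A\simeq F(S^L,S^L\wedge A)$ lifts to an equivalence
$$A\simeq\operatorname{fib}(Y_P\to v_*v^*Y_P).$$

Put $Y=e^*Y_P\in D(\hat E)$. Pulling back gives a map $S'\to Y$ lifting $e^*c'$. Pulling back the last equivalence, and applying the base change map for the right square of (1), gives a map $A\to\Lambda Y$. Its restriction is the canonical equivalence of Step 1. Since $r$ detects equivalences, it is itself an equivalence.

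The square (3) also exists in $D(\hat E)$. Indeed, let $a\colon\hat X\to\hat E_2$ be one of the four corners of the completed left square of (1). The object $(q_1a)_*(q_2a)^*Y$ represents the functor
$$Z\longmapsto\operatorname{Map}_{\hat X}(a^*q_1^*Z,\ a^*q_2^*Y).$$
This functor depends contravariantly on $a$. The Yoneda lemma therefore provides a commutative square, and $r$ takes it to (3).

Because $r$ is exact and detects equivalences, this square is cartesian, and the base change map $q^*q_*Y\to q_{1*}q_2^*Y$ is an equivalence. So (4) and $\delta$ are defined over the completed spaces, and they restrict to the maps of Step 1. In particular the completed $\delta$ is an equivalence.

Hence (6) lifts to a morphism $S'\to A$ in $D(\hat B)$. This morphism is defined over some $BQ_n$. Precomposing with $\mathbb S\to S'$ gives the required map $BQ_n\to\Omega^\infty A$. ∎

### Proof of Theorem A

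Properties (1)–(3) pass from $Q$ to any finite quotient of $\Gamma$ through which $Q$ factors. By the Chinese remainder theorem we may therefore assume $N=p^a$.

The spectrum $MT$ is bounded below and has finitely generated homotopy groups, with $\pi_0MT\cong\mathbb Z$ [MT]. So $A_s=\tau_{\le d}(MT/p^s)$ is $p$-finite. Apply Theorem 4.1 to the map $MT\to A_s$. We show that the resulting quotient $Q$ works once $s$ is large.

**(1) and (2).** Let $Z\subset\Omega^\infty MT$ be the component containing the image of $\alpha$, and define $Z_s$ as in Lemma 2.2. Use coefficients in $\mathbb Z/N$.

The groups $H^{\le d}(Z_s)$ and $H^{\le d}(Z)$ are finite. By Lemma 2.2, some $H^{\le d}(Z_{s_0})$ surjects onto $H^{\le d}(Z)$, and the kernel dies in $H^{\le d}(Z_s)$ for all large $s$. This gives a ring section of $H^{\le d}(Z_s)\to H^{\le d}(Z)$.

The truncation $\tau_{\le d}Z_s$ is a component of $\Omega^\infty A_s$, and it has the same cohomology as $Z_s$ in degrees at most $d$. So $\alpha^*$ factors as a composite of ring homomorphisms
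$$H^{\le d}(Z)\to H^{\le d}(\tau_{\le d}Z_s)\to H^{\le d}(Q)\to H^{\le d}(\Gamma).$$
This proves (1).

By the Madsen–Weiss theorem [MW] and Harer stability, in the range due to Boldsen and Randal-Williams (see [Wa]), $\alpha\colon B\Gamma\to Z$ is an integral homology isomorphism in degrees at most $(2g-2)/3$. In that range the composite is an isomorphism, which proves (2).

**(3).** Put $G_k=MSO_k(MT)$. The Thom isomorphism identifies it with $\Omega^{SO}_{k+2}(P)$. By the Pontryagin–Thom construction, the composite
$$\Omega^{SO}_k(B\Gamma)\to G_k\to\Omega^{SO}_{k+2}$$
sends a bundle to its total space. There are exact sequences
$$0\to G_k/p^s\to MSO_k(MT/p^s)\to\{x\in G_{k-1}:p^sx=0\}\to0.$$
The transition maps on the right are multiplication by $p$, and $G_{k-1}$ is finitely generated. So for large $s$, the image of $MSO_k(MT/p^s)$ in $MSO_k(MT/p^a)$ lies in $G_k/p^a$.

Thus the reduction $G_k\to G_k/p^a$ factors through $MSO_k(MT/p^s)$. For $k\le d$ this group equals $MSO_k(A_s)$, because $MSO$ is connective. The required homomorphism is
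$$\Omega^{SO}_k(BQ)\to MSO_k(A_s)\to G_k/p^a\to\Omega^{SO}_{k+2}\otimes\mathbb Z/p^a.\qquad∎$$

## 5. Sharp results in degree two

Let $g\ge4$. Let $\sigma\colon H_2(\Gamma)\xrightarrow{\cong}4\mathbb Z$ be the signature. For a finite quotient $Q$ of $\Gamma$, let $n(Q)$ be the order of the image of $H_2(\Gamma)\to H_2(Q)$.

By the universal coefficient theorem, $Q$ computes the signature modulo $N$ exactly when $\sigma\bmod N$ factors through a homomorphism $H_2(Q)\to\mathbb Z/N$.

**Lemma 5.1.** *The quotient $Q$ determines the signature modulo $N$ if and only if $N\mid4n(Q)$.*

*Proof.* Two bundles with the same monodromy in $Q$ have the same class in $H_2(Q)$. So their signatures agree modulo $4n(Q)$.

Conversely, write $\Gamma=F/R$ and $Q=F/R'$ with $F$ free. By Hopf's formula, the kernel of $H_2(\Gamma)\to H_2(Q)$ is $(R\cap[F,R'])/[F,R]$. Represent a generator of this kernel by $\prod_{i=1}^h[x_i,y_i]\in R$, with $x_i\in F$ and $y_i\in R'$.

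The bundle over the surface of genus $h$ with monodromy $(x_i,y_i)$ has signature $\pm4n(Q)$. The bundle with monodromy $(x_i,1)$ has signature zero, because its monodromy factors through a free group. The two monodromies agree in $Q$. ∎

We will use the following computation [FP, Theorem 1.1], due to Stein and Steinberg when $4\nmid D$:
$$H_2(\mathrm{Sp}(2g,\mathbb Z/D))\cong\begin{cases}\mathbb Z/2&\text{if }4\mid D,\\ 0&\text{otherwise.}\end{cases}\tag{7}$$

### Proof of Theorem B

We use these facts from [BCRR1, §§2, 5, 6].

* The group $\mathfrak H$ is a perfect central extension of $\bar{\mathfrak H}$ by $\mathbb Z/2$. The map $H_2(\mathrm{Sp})\to H_2(\mathfrak H)\cong\mathbb Z/2$ is onto.
* The module $\mathrm{Sp}[2]/\mathrm{Sp}[4]$ has $\mathrm{Sp}[2,4]/\mathrm{Sp}[4]$ as its unique maximal submodule. The quotient is the natural module $V=\mathbb F_2^{2g}$.

By the congruence subgroup property [BMS], $K\supset\mathrm{Sp}[2^km]$ for some $k\ge2$ and some odd $m$. So (7) gives $n(Q)\mid2$.

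*Suppose $K\subset\mathrm{Sp}[2,4]$.* Since $\mathfrak H$ is perfect, Ganea's exact sequence for $\mathfrak H\to\bar{\mathfrak H}$ reads
$$0\to H_2(\mathfrak H)\to H_2(\bar{\mathfrak H})\to\mathbb Z/2\to0.$$
Thus $H_2(\bar{\mathfrak H})$ has order $4$. The ring $\mathbb Z/8$ is self-injective, so the embedding $H_2(\mathfrak H)=\mathbb Z/2\to\mathbb Z/8$ extends to $H_2(\bar{\mathfrak H})$. The extension sends the image of a generator of $H_2(\Gamma)$ to $4$.

So $\bar{\mathfrak H}$ computes the signature modulo $8$, and hence so does $Q$. In particular $n(Q)=2$.

*Suppose $K\not\subset\mathrm{Sp}[2,4]$.* Write $\mathrm{Sp}/\mathrm{Sp}[2^km]=G\times G'$, where $G=\mathrm{Sp}(2g,\mathbb Z/2^k)$. Let $\bar K$ be the image of $K$ in this product. Let $G_1\subset G$ be the kernel of reduction modulo $2$.

The group $\bar{\mathfrak H}$ is an extension of $\mathrm{Sp}(2g,\mathbb F_2)$ by the faithful simple module $V$. A normal subgroup meeting $V$ trivially centralises $V$, and so is trivial. Hence every nontrivial normal subgroup contains $V$. In particular the image of $\bar K$ does.

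Since $\bar K\cap G\supset[\bar K,G]$, the image of $\bar K\cap G$ contains $[V,\bar{\mathfrak H}]=V$. So $\bar K\cap G_1$ surjects onto $V$. By uniqueness of the maximal submodule, it surjects onto $\mathrm{Sp}[2]/\mathrm{Sp}[4]$.

For $l\ge2$, the group $\mathrm{Sp}[2^l]/\mathrm{Sp}[2^{l+1}]$ is generated by $2^l$-th powers of transvections. These are squares of elements of $\mathrm{Sp}[2]$. So the image of $\mathrm{Sp}[4]$ lies in the Frattini subgroup of the $2$-group $G_1$.

It follows that $\bar K\supset G_1$, that is, $K\supset\mathrm{Sp}[2m]$. Now (7) gives $n(Q)=1$. Lemma 5.1 finishes both cases. ∎

### Proof of Theorem C

The module $W$ carries the invariant alternating form
$$\langle x,y\rangle=(g-1)\det(x_i\cdot y_j)-c(x)\cdot c(y),$$
where $x=x_1\wedge x_2\wedge x_3$, $y=y_1\wedge y_2\wedge y_3$, and $c\colon\Lambda^3H\to H$ is the contraction [HR]. It defines a cocycle on $W\rtimes\mathrm{Sp}$:
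$$\beta\big((x,A),(y,A')\big)=\langle x,Ay\rangle.$$
Morita's formula, as stated in [HR, Theorem 7], says that $\rho^*[\beta]$ is $\pm(8g+4)$ times a generator of $H^2(\Gamma;\mathbb Z)$. Modulo $m$, the cocycle $\beta$ descends to $J(m)$. It gives a homomorphism $\beta_m\colon H_2(J(m))\to\mathbb Z/m$, which we show is an isomorphism.

Put $W_m=W/mW$. By (7), $H_2(\mathrm{Sp}(2g,\mathbb Z/m))=0$. Also $H_1(\mathrm{Sp}(2g,\mathbb Z/m);W_m)=0$, because the central element $-I$ acts by $-1$ and $m$ is odd. By the Hochschild–Serre spectral sequence, the coinvariants $(\Lambda^2W_m)_{\mathrm{Sp}}$ surject onto $H_2(J(m))$.

Choose a symplectic basis $a_i,b_i$ of $H$. Write products in $\Lambda^*H$ by juxtaposition, and put $\omega_i=a_ib_i$. We claim that the coinvariants are generated by
$$z=(a_1\omega_2)\wedge(b_1\omega_3).$$
Let $f(x,y)$ be the image of $x\wedge y$ in the coinvariants modulo $z$. We first check that $f(a_1\omega_2,y)=0$ for every basis monomial $y$.

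* Suppose $y$ is not of the form $a_1\omega_j$ or $b_1\omega_j$. Then some sign change $(a_i,b_i)\mapsto(-a_i,-b_i)$ acts with opposite signs on $a_1\omega_2$ and $y$. The value vanishes because $m$ is odd.
* For $y=b_1\omega_j$ with $j\ge3$, permuting handles reduces to $z$.
* For $y=b_1\omega_2$, use the relation $\sum_{j\ne1}b_1\omega_j=0$ in $W$.
* For $y=a_1\omega_j$, apply the transvection $b_1\mapsto b_1+a_1$ to $f(a_1\omega_2,b_1\omega_j)$.

The orbit of $a_1\omega_2$ spans $W$. Indeed, it contains every $a_i\omega_j$ and $b_i\omega_j$ with $i\ne j$. The symplectic substitution $b_2\mapsto b_2+a_3$, $b_3\mapsto b_3+a_2$ shows that its span contains $a_1a_2a_3$, and hence all the remaining monomials. By invariance $f=0$, which proves the claim.

So $H_2(J(m))$ is cyclic of order dividing $m$. Since
$$\beta_m(z)=2\langle a_1\omega_2,b_1\omega_3\rangle=-2$$
is a unit, $\beta_m$ is an isomorphism.

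By Morita's formula, a generator of $H_2(\Gamma)$ maps to $\pm4(2g+1)\in\mathbb Z/m$. Hence $n(J(m))=m/\gcd(m,2g+1)$, and Lemma 5.1 gives the first criterion.

For odd $N$, computing the signature requires a homomorphism $\mathbb Z/m\to\mathbb Z/N$ sending $4(2g+1)$ to $\pm4$. One exists exactly when $N\mid m$ and $\gcd(N,2g+1)=1$. ∎
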